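# Matrix locality and an $n$-point Jacobi identity for intertwining operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang proved generalized rationality and a Jacobi identity for two intertwining operators in an intertwining operator algebra, where the convergence of all products is an axiom. We prove both results for any number of operators, with logarithms allowed, and we prove the convergence instead of assuming it. The main hypothesis is a formal identity for two operators, which we call matrix locality. It is also necessary. Spaces of products are assumed finite-dimensional, but no cofiniteness condition is imposed on the modules.

## 1. Introduction

### Known results

Huang [H1] proved that, in an intertwining operator algebra, a product of two intertwining operators is a sum $\sum g_\alpha f_\alpha$. The $f_\alpha$ belong to a possibly infinite basis of a module of multivalued functions. The $g_\alpha$ have rational matrix coefficients and satisfy a Jacobi identity. The proof uses the axiom that longer products converge. The strongest related results known to me are the following.

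* Chen [C1] proved that, given the other axioms, this Jacobi identity is equivalent to the duality properties and to a locality property. She also derived the Moore–Seiberg equations and an $S_3$-symmetry [C2]. Her definition [C1, Def. 2.3] *assumes* that products of any number of operators converge, continue to the configuration space, and have regular singularities.
* The logarithmic tensor category theory of Huang, Lepowsky and Zhang assumes the same for three operators, in addition to associativity for two [HLZ, Assumption 12.2]. Such an assumption remains in the general framework of [H4, §2].
* For $C_1$-cofinite modules these analytic properties follow from differential equations [H2, H4]. In that setting Moriwaki [M] proved convergence for all bracketings. Tan [T] treats twisted modules, again under cofiniteness conditions.
* For vertex algebras and abelian intertwining algebras [DL], convergence follows from a formal locality identity. Huang [H3, §§2–3] explains that this method fails for general intertwining operators.
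* Feingold, Ries and Weiner [FRW] found a matrix Jacobi identity for the $c=1/2$ minimal model.

### What is new

1. **A finite, formal axiom (Theorem 1).** Analytic duality for two operators is equivalent to a Jacobi identity, and to a locality identity, whose coefficients are finite invertible matrices of formal series. Neither these matrices nor the products are assumed to converge.
2. **Two operators control all $n$ (Theorem 2(a)).** Either identity implies convergence and analytic continuation for any number of operators and any bracketing.
3. **Generalized rationality and a Jacobi identity for all $n$ (Theorem 2(b),(c)).** The correlation functions have regular singularities and span a finitely generated module. For two operators, [H1, §4] proves finite generation for affine vertex algebras and remarks that it fails in general. It holds in every intertwining operator algebra with finite fusion rules.

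Thus, under the finiteness condition (S4) below, the assumptions on three or more operators in [H1, C1, HLZ] follow from associativity and analytic continuation for two. Section 8 shows that the continuation clause cannot be dropped from our theorems.

The use of matrices follows [FRW]. Moving the origin in §6 is an idea from [H1, Lemma 4.1], and the domains attached to trees are modelled on [M]. The key estimate, in §5, is an analytic version of straightening by generalized commutation relations, as in [LW].

## 2. Statements

Put
$$M^n=\{z\in(\mathbb C^\times)^n: z_i\ne z_j\ (i\ne j)\},\qquad R_n=\mathbb C[z_i^{\pm1},(z_i-z_j)^{-1}],$$
$$\mathcal R(x_1,\dots,x_n)=\mathbb C[[x_2/x_1,\dots,x_n/x_{n-1}]]\,[x_j^\lambda,\log x_j:\lambda\in\mathbb C,\ 1\le j\le n].$$
We write a series as $F=\sum_{m\in\mathbb C^n}F_mx^m$, where each $F_m$ is a polynomial in the logarithms. Let $\|F_m\|$ be the sum of the absolute values of its coefficients. We say that $F$ *converges* at $z$ if $\sum_m\|F_m\|\prod_j|z_j|^{\operatorname{Re}m_j}<\infty$.

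**Definition.** A *finite system* consists of vector spaces $W^a$, indexed by a set of colours, and vector spaces $\mathcal V_{ab}^c$ of linear maps $Y(\cdot,x):W^a\otimes W^b\to W^c\{x\}[\log x]$, subject to four conditions.

**(S1)** Each $W^a$ has operators $L(0),L(-1)$ with $[L(0),L(-1)]=L(-1)$. It is the direct sum of the generalized eigenspaces of $L(0)$. The Jordan blocks have bounded size, and the eigenvalues (weights) lie in finitely many sets $\lambda+\mathbb N$.

**(S2)** Every $Y$ satisfies
$$\tfrac{d}{dx}Y(u,x)=Y(L(-1)u,x)=[L(-1),Y(u,x)],$$
$$[L(0),Y(u,x)]=x\tfrac d{dx}Y(u,x)+Y(L(0)u,x).$$

**(S3)** The formula $(\Omega Y)(v,x)u=e^{xL(-1)}Y(u,e^{-\pi i}x)v$ defines a bijection $\Omega:\mathcal V_{ab}^c\to\mathcal V_{ba}^c$.

**(S4)** Fix $n\geq1$ and a *type* $(c;a_1,\dots,a_n;b)$. Let $w=(w',w_1,\dots,w_n,v)$, where $w'$ is in the graded dual of $W^c$, $w_j\in W^{a_j}$ and $v\in W^b$. The multilinear maps
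$$w\longmapsto\langle w',Y_1(w_1,x_1)\cdots Y_n(w_n,x_n)v\rangle, \tag{1}$$
taken over all intermediate colours, span a finite-dimensional space $P(c;a_1,\dots,a_n;b)$.

Weight spaces may be infinite-dimensional. Condition (S4) is automatic if there are finitely many colours and each $\mathcal V_{ab}^c$ is finite-dimensional.

By (S1) and (S2), for homogeneous $u$ the coefficient of $x^m(\log x)^k$ in $Y(u,x)$ raises weights by $\operatorname{wt}u+m$, and $k$ is bounded. Hence (1) lies in $\mathcal R(x_1,\dots,x_n)$. The transpose of $L(-1)$ is locally nilpotent on the graded dual. Since $\Omega^2Y=Y(\cdot,e^{-2\pi i}x)$, the spaces $P$ are stable under a change of branch of any logarithm.

### Two operators

For a type $(c;a_1,a_2;b)$, let $P_{12},P_{21},P_{20}$ be the spans of the maps sending $w$ to, respectively,
$$\langle w',Y_1(w_1,x_1)Y_2(w_2,x_2)v\rangle,\quad \langle w',Y_1(w_2,x_2)Y_2(w_1,x_1)v\rangle,\quad \langle w',Y_1(Y_2(w_1,x_0)w_2,x_2)v\rangle .$$
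Their values lie in $\mathcal R_{12}=\mathcal R(x_1,x_2)$, $\mathcal R_{21}=\mathcal R(x_2,x_1)$ and $\mathcal R_{20}=\mathcal R(x_2,x_0)$. We evaluate at $x_1=z_1$, $x_2=z_2$, $x_0=z_1-z_2$. The corresponding regions are
$$D_{12}:|z_1|>|z_2|>0,\qquad D_{21}:|z_2|>|z_1|>0,\qquad D_{20}:|z_2|>|z_1-z_2|>0.$$
Let $\iota_*$ denote expansion of an element of $R_2$ on $D_*$.

We say that *products continue* if, for all $Z\in P_{12}$ and all $w$, the series $Z(w)$ converges on $D_{12}$ and continues analytically along every path in $M^2$.

A *normalized basis* of $P_*$ is a column $G_*=A_*Z_*$ with the following properties. The column $Z_*$ is a basis of $P_*$. The matrix $A_*$ is invertible over $\mathcal R_*$ and independent of $w$. Each $G_*(w)$ has only integral powers and no logarithms.

**Theorem 1.** *For a finite system the following conditions, each imposed for all types, are equivalent.*

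**(A)** *Products continue, and for each $Z\in P_{12}$ there is $Z''\in P_{20}$ with $Z(w)=Z''(w)$ for all $w$ and all real $z_1>z_2>z_1-z_2>0$, using real logarithms.*

**(C)** *Products continue, and for each $Z\in P_{12}$ there is $Z'\in P_{21}$ such that every $Z(w)$ continues to $Z'(w)$ along $\gamma(s)=\frac12(3+e^{\pi is},3-e^{\pi is})$, $0\le s\le1$.*

**(L)** *(Matrix locality.) There are normalized bases $G_{12},G_{21}$ of equal size such that for all $w_1,w_2$ there is $N\in\mathbb N$ with*
$$(x_1-x_2)^N\big(G_{12}(w)-G_{21}(w)\big)=0\quad\text{for all }w',v .$$

**(J)** *(Matrix Jacobi identity.) There are normalized bases $G_{12},G_{21},G_{20}$ of equal size with*
$$x_0^{-1}\delta\Big(\frac{x_1-x_2}{x_0}\Big)G_{12}-x_0^{-1}\delta\Big(\frac{x_2-x_1}{-x_0}\Big)G_{21}=x_2^{-1}\delta\Big(\frac{x_1-x_0}{x_2}\Big)G_{20}. \tag{2}$$

Here $\delta(x)=\sum_{k\in\mathbb Z}x^k$, and binomials are expanded in nonnegative powers of their second term.

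### Any number of operators

Put $w_{n+1}=v$ and $z_{n+1}=0$. A *tree* $T$ is a full bracketing of a word $\sigma(1),\dots,\sigma(n),n+1$, where $\sigma\in S_n$. For a subword $A$, let $z_A$ be the coordinate of its last letter. A bracket $\nu=(AB)$ has the variable $y_\nu=z_A-z_B$. These $n$ variables are linear coordinates on $\mathbb C^n$.

Replace each letter $j$ by $w_j$ and each bracket $(AB)$ by $Y_\nu(A,y_\nu)B$, and pair with $w'$. Let $P_T$ be the span of the resulting multilinear maps.

If $i$ precedes $j$ and $\nu$ is the smallest bracket containing both, then $z_i-z_j=y_\nu+\sum_{\mu\in I_{ij}}\pm y_\mu$, where $I_{ij}$ is a set of brackets strictly inside $\nu$. Define $D_T\subset M^n$ by the inequalities
$$|y_\nu|>\sum_{\mu\in I_{ij}}|y_\mu|\qquad\text{for all such }i,j.$$
This domain is convex in the coordinates $\log|y_\nu|$. For the right-nested bracketing we write $P_\sigma$ and $D_\sigma$. Thus $P_\sigma$ is spanned by the products in the order $\sigma$, and $D_\sigma$ is the region $|z_{\sigma(1)}|>\dots>|z_{\sigma(n)}|>0$.

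A *block* on an open set is a multilinear map from the tuples $w$ to holomorphic functions on that set. A *local system* will mean a locally constant subsheaf, of finite rank, of the sheaf of blocks.

A multivalued function on $M^n$ has *moderate growth* if, on each simply connected semialgebraic subset, each branch is bounded by a constant times a power of $\max(|z_i|^{\pm1},|z_i-z_j|^{-1})$. For a representation $\rho$ of $\pi_1(M^n)$ on $\mathbb C^r$, let $\mathcal E_\rho$ be the $R_n$-module of multivalued holomorphic columns with monodromy $\rho$ and moderate growth.

**Theorem 2.** *Suppose that a finite system satisfies the conditions of Theorem 1. Fix $n\ge2$ and a type, and let $r=\dim P(c;a_1,\dots,a_n;b)$.*

**(a)** *For every tree $T$, all elements of $P_T$ converge on $D_T$. There is a local system $\mathcal L$ of rank $r$ on $M^n$ such that, for every $T$, summation identifies $P_T$ with each stalk of $\mathcal L$ on $D_T$. The associativity isomorphisms satisfy the pentagon identity.*

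**(b)** *(Generalized rationality.) Let the column $\mathbf Z$ be a basis of $\mathcal L$ on the universal cover, with monodromy $\rho$. There are matrices $\Phi,\Psi$ of multivalued holomorphic functions of moderate growth, of sizes $r\times(r+n)$ and $(r+n)\times r$ and depending only on $\rho$, such that for all $w$*
$$g(w):=\Psi\,\mathbf Z(w)\in R_n^{\,r+n},\qquad \mathbf Z(w)=\Phi\,g(w).$$
*The pole order of $g(w)$ along $z_i=z_j$ is bounded in terms of $w_i,w_j$ alone. The columns $\mathbf Z(w)$ span $\mathcal E_\rho$, a finitely generated projective $R_n$-module of rank $r$ with a regular singular connection.*

**(c)** *(Jacobi identity.) Expand a branch of the pair $(\Psi,\mathbf Z)$ on $D_T$ as $(\Psi_T,\mathbf Z_T)$. Then $\mathbf Z_T$ is a basis of $P_T$, and $G_T(w):=\Psi_T\mathbf Z_T(w)$ is the expansion of $g(w)$ on $D_T$. If three trees differ only by the subwords $A(BC)$, $B(AC)$, $(AB)C$, then their columns $G_T$ satisfy (2), with $x_1=z_A-z_C$, $x_2=z_B-z_C$, $x_0=z_A-z_B$.*

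## 3. Standard facts

**F1 (Expansions).** Let $D\subset(\mathbb C^\times)^n$ be the preimage of a convex open set under $(\log|z_j|)_j$. Let $f$ be a multivalued holomorphic function on $D$ whose branches span a finite-dimensional space. After fixing branches at one point, $f$ has a unique expansion $\sum F_mz^m$ convergent on $D$, with $m$ in finitely many cosets of $\mathbb Z^n$ and $\deg F_m$ bounded. This follows by taking logarithms of the commuting monodromy matrices and using Laurent expansion.

**F2 (Riemann–Hilbert correspondence [D, II.4.1, II.5.9]).** The module $\mathcal E_\rho$ is the module of algebraic sections of the regular singular connection with monodromy $\rho$. It is finitely generated and projective of rank $r$. Its elements span $\mathbb C^r$ at every point, and its dual is $\mathcal E_{\rho^\vee}$.

The same holds on $\mathbb C\setminus\{0,1\}$, where the module is free because $\mathbb C[t^{\pm1},(1-t)^{-1}]$ is a principal ideal domain. Hence every monodromy on $\mathbb C\setminus\{0,1\}$ is realized by an invertible multivalued matrix $\Theta_0(t)$ such that $\Theta_0^{\pm1}$ have moderate growth.

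**F3 ([CL, Ch. 4, Thm. 3.1]).** If $K(t)$ is holomorphic at $0$, every solution of $t\,dy/dt=yK$ with entries in $\mathbb C[[t]][t^\lambda,\log t]$ converges on a punctured neighbourhood of $0$.

**F4 ([FHL, Prop. 3.1.1]).** For $g\in R_2$, the series $\iota_{12}g,\iota_{21}g,\iota_{20}g$ satisfy (2).

## 4. Proof of Theorem 1

Consider one more condition.

**(M)** For each type there is a local system on $M^2$ whose stalks on $D_{12},D_{21},D_{20}$ are identified with $P_{12},P_{21},P_{20}$ by summation.

Clearly (M) implies (A) and (C). We prove that each of (A), (C) implies (M), and then that (M) ⇒ (J) ⇒ (L) ⇒ (C).

### 4.1. Each of (A), (C) implies (M)

Put $w_3=v$, and let $z_3$ vary. The space $X$ of triples of distinct points of $\mathbb C$ is $\mathbb C\times\mathbb C^\times\times(\mathbb C\setminus\{0,1\})$, with coordinates $z_3$, $z_1-z_3$ and $t=(z_2-z_3)/(z_1-z_3)$. For $\{i,j,k\}=\{1,2,3\}$, the blocks
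$$\langle w',e^{z_kL(-1)}Y_1(w_i,z_i-z_k)Y_2(w_j,z_j-z_k)w_k\rangle$$
span a local system $\mathcal L_{ijk}$ on $|z_i-z_k|>|z_j-z_k|>0$. Its germs continue along all paths in $X$.

By (S2) and (S3),
$$Y_1(w_i,x)Y_2(w_j,y)w_k=e^{yL(-1)}Y_1(w_i,x-y)(\Omega^{-1}Y_2)(w_k,e^{-\pi i}y)w_j .$$
As a series in $x-y$ and $y$, the right side converges locally uniformly for $|x-y|>|y|>0$. It may therefore be re-expanded in $y$ when $|x|>2|y|>0$. Hence $\mathcal L_{ijk}=\mathcal L_{ikj}$ on
$$U_i=\{\min(|z_i-z_j|,|z_i-z_k|)>2|z_j-z_k|>0\}.$$
Call this local system $\mathcal L_i$. The sets $U_1,U_2,U_3$ are the preimages of punctured topological discs about $t=0,\infty,1$.

Applying (S3) to the outer operator shows that the iterates $e^{z_3L(-1)}Y_1(Y_2(w_1,z_1-z_2)w_2,z_2-z_3)w_3$ converge and span $\mathcal L_{312}$. So (A) says that continuation along $0<t<1$ maps $\mathcal L_1$ into $\mathcal L_3$. Likewise, (C) says that continuation along a simple arc from $t=0$ to $t=\infty$ maps $\mathcal L_1$ into $\mathcal L_2$.

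Continuation is injective, and the hypothesis holds for every order of the three colours. In either case the three ranks are therefore equal, and the continuation map is bijective. The group $\pi_1(X)$ is generated by loops in the two sets $U_i$ joined by the arc. Thus a stalk of $\mathcal L_1$ is stable under all of $\pi_1(X)$, and $\mathcal L_1$ extends to a local system on $X$.

By the hypothesis for the other orders, this extension agrees with both $\mathcal L_2$ and $\mathcal L_3$. It therefore agrees with every $\mathcal L_{ijk}$ on its connected domain. Setting $z_3=0$ gives (M).

### 4.2. (M) ⇒ (J) ⇒ (L)

Let the column $\mathbf Z$ be a basis of the local system on the universal cover of $M^2$, with monodromy $\rho$. Write $M^2=\mathbb C^\times\times(\mathbb C\setminus\{0,1\})$ using $z_1$ and $t=z_2/z_1$.

The monodromy of the first factor commutes with the image of $\rho$. Write it as $e^{2\pi i\Lambda}$, with $\Lambda$ a polynomial in that monodromy matrix. Choose $\Theta_0$ by F2 for the second factor. Then
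$$\Theta(z_1,z_2)=z_1^\Lambda\,\Theta_0(z_2/z_1)$$
is invertible and has monodromy $\rho$.

On each region $D_*$, expand a branch of the pair $(\Theta,\mathbf Z)$ as $(\Theta_*,Z_*)$. Then $Z_*$ is a basis of $P_*$. By moderate growth and F1, the entries of $\Theta_*^{\pm1}$ lie in $\mathcal R_*$ and converge on $D_*$.

The column $g(w)=\Theta^{-1}\mathbf Z(w)$ is single-valued, so its expansions $G_*(w)=\Theta_*^{-1}Z_*(w)$ have integral powers and no logarithms. The expansion on $D_{12}$ shows that $g(w)$ is a finite sum $\sum_dz_1^dg_d(t)$, with $g_d$ holomorphic on $\mathbb C\setminus\{0,1\}$. The three expansions show that $g_d$ has at most poles at $0,\infty,1$. Hence $g(w)$ has entries in $R_2$, and F4 gives (J).

In any identity (2), the powers of $x_0$ in $G_{20}(w)$ are bounded below in terms of $w_1,w_2$ alone. Applying $\operatorname{Res}_{x_0}x_0^N$ for large $N$ gives (L). We record the result for the matrices just constructed:
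$$(x_1-x_2)^N\Theta_{12}^{-1}Z_{12}(w)=(x_1-x_2)^N\Theta_{21}^{-1}Z_{21}(w),\qquad N=N(w_1,w_2). \tag{3}$$

### 4.3. (L) ⇒ (C)

Regard $w$ as a tensor. Let $\Delta$ be the transpose of $L(0)$ on $w'$ minus the sum of the operators $L(0)$ on the other factors. It is locally finite, and (S2) gives
$$Z(w;x_1,x_2)=Z(x_1^\Delta w;1,x_2/x_1)$$
for $Z$ in $P_{12}$ or $P_{21}$. We may therefore set $x_1=1$, $\log x_1=0$ and $x_2=t$. The matrices $A_{12},A_{21}$ become invertible matrices over the integral domains
$$\mathcal S_0=\mathbb C[[t]][t^\lambda,\log t],\qquad \mathcal S_\infty=\mathbb C[[t^{-1}]][t^\lambda,\log t].$$
Both contain $R=\mathbb C[t^{\pm1},(1-t)^{-1}]$ by expansion.

The common value $(1-t)^NG_{12}(w)=(1-t)^NG_{21}(w)$ has integral exponents, bounded above and below, and no logarithms. So it is a Laurent polynomial. Thus
$$Z_{12}(w)=A_{12}^{-1}g(w),\qquad Z_{21}(w)=A_{21}^{-1}g(w),\qquad g(w)\in R^r,$$
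where $r$ is the size of the bases.

The $g(w)$ span a free $R$-submodule of $R^r$, say of rank $k$. Let the columns of $\Gamma$ be a basis, and write $g(w)=\Gamma u(w)$ with $u(w)\in R^k$. Put $E_0=A_{12}^{-1}\Gamma$ and $E_\infty=A_{21}^{-1}\Gamma$. Both matrices have rank $k$.

The $R$-span of the pairs $(Z_{12}(w),Z_{21}(w))$ is stable under $d/dt$, since differentiation replaces $w_2$ by $L(-1)w_2$. So there is a single $k\times k$ matrix $K$ over $R$ with
$$\frac{dE_0}{dt}=E_0K,\qquad \frac{dE_\infty}{dt}=E_\infty K. \tag{4}$$

We show that $E_0$ converges. Let $\operatorname{ord}$ be the least real part of an exponent. This is a valuation on $\mathcal S_0$. Consider the $\mathbb C[[t]]$-module
$$\mathcal N=\{u\in\mathbb C((t))^k:\text{ all entries of }E_0u\text{ have }\operatorname{ord}\ge0\}.$$
For large $d$ it contains $t^d\mathbb C[[t]]^k$. Cramer's rule for a nonzero $k\times k$ minor of $E_0$ shows that, for large $d$, it is contained in $t^{-d}\mathbb C[[t]]^k$. Hence $\mathcal N$ is free of rank $k$. Truncating a basis at high order gives a basis matrix $H$ with Laurent polynomial entries.

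By (4), $\mathcal N$ is stable under $u\mapsto t\,du/dt+tKu$. Therefore $t\,d(E_0H)/dt=(E_0H)K_1$, with $K_1$ rational and holomorphic at $0$. By F3, $E_0$ converges near $0$. The same argument applies to $E_\infty$ near $\infty$.

The system $dy/dt=yK$ has no singularities in $\mathbb C\setminus\{0,1\}$. So $E_0$ and $E_\infty$ continue along all paths there, and by F1 they converge for $0<|t|<1$ and $|t|>1$, respectively. Since $E_\infty$ has rank $k$, its rows span all solutions. Thus $E_0$ continues along the image of $\gamma$ to $BE_\infty$, for a constant matrix $B$. It follows that $Z_{12}(w)=E_0u(w)$ continues to $BZ_{21}(w)$. This proves (C), and Theorem 1. ∎

## 5. Convergence of all products

In §§5–7 we assume the conditions of Theorem 1 and fix a type with $n\ge2$. For each $\sigma\in S_n$, choose a basis $\mathcal B_\sigma$ of $P_\sigma$ consisting of products. Put $\mathcal R_\sigma=\mathcal R(x_{\sigma(1)},\dots,x_{\sigma(n)})$.

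### The exchange relation

Let $F\in\mathcal B_\sigma$ and $1\le i<n$. Put $p=\sigma(i)$ and $q=\sigma(i+1)$, and let $\sigma'$ be the order with $p,q$ interchanged. Take $Z_{12},Z_{21},\Theta$ as in (3), for the type of the $i$th and $(i+1)$st factors of $F$.

Replacing these two factors by $Z_{12}$ gives a column $\mathbf F$ with entries in $P_\sigma$. Replacing them by $Z_{21}$ gives a column $\mathbf F'$ with entries in $P_{\sigma'}$. The product $F$ is a constant linear combination of the entries of $\mathbf F$. With $N=N(w_p,w_q)$, put
$$U=(x_p-x_q)^N\Theta_{12}(x_p,x_q)^{-1},\qquad U'=(x_p-x_q)^N\Theta_{21}(x_p,x_q)^{-1}.$$
Then
$$\mathbf G:=U\,\mathbf F(w)=U'\,\mathbf F'(w). \tag{5}$$
Indeed, the coefficient of any monomial in the other variables and their logarithms is an instance of (3). The monomial affects only the two outer vectors in (3), and $N$ does not depend on them.

The entries of $U^{\pm1}$ lie in $\mathcal R(x_p,x_q)\subset\mathcal R_\sigma$ and converge on $D_\sigma$. The entries of $U'$ lie in $\mathcal R_{\sigma'}$ and converge on $D_{\sigma'}$.

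**Proposition 3.** *Every element of $P_\sigma$ converges on $D_\sigma$.*

*Proof.* Fix $w$ and omit it from the notation. Define a height and a truncated norm by
$$h_\sigma(m)=\sum_{j=1}^n\Big(j-\frac{n+1}2\Big)\operatorname{Re}m_{\sigma(j)},\qquad \|F\|_{\sigma,L}=\sum_{h_\sigma(m)\le L}\|F_m\|.$$
For matrices, sum the norms of the entries. Each ratio $x_{\sigma(j+1)}/x_{\sigma(j)}$ has height $1$. So for $F\in\mathcal R_\sigma$ the heights are bounded below, and $\|F\|_{\sigma,L}$ is finite.

Write $e^{o(L)}$ for any function that is $O(e^{\varepsilon L})$ for every $\varepsilon>0$. For $F\in\mathcal R_\sigma$,
$$F\text{ converges on }D_\sigma\iff\|F\|_{\sigma,L}\le e^{o(L)}. \tag{6}$$
For the forward implication, evaluate at $|z_{\sigma(j)}|=e^{-\varepsilon(j-(n+1)/2)}$. For the converse, fix $z\in D_\sigma$ and let $\eta=\max_j|z_{\sigma(j+1)}/z_{\sigma(j)}|<1$. Then $\prod_j|z_j|^{\operatorname{Re}m_j}\le C\eta^{h_\sigma(m)}$ for all exponents $m$ of $F$.

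We must therefore show that the nondecreasing function
$$S(L)=1+\max\{\|F\|_{\sigma,L}:\sigma\in S_n,\ F\in\mathcal B_\sigma\}$$
is $e^{o(L)}$.

*Step 1: averaging over a suitable exchange lowers the height by a fixed proportion.* Put $d_i(m)=\operatorname{Re}(m_{\sigma(i+1)}-m_{\sigma(i)})$. With $\sigma'$ as above, define the mean height
$$\bar h_i=\tfrac12(h_\sigma+h_{\sigma'})=h_\sigma-\tfrac12d_i .$$
Summation by parts gives
$$h_\sigma=\sum_{i=1}^{n-1}\frac{i(n-i)}2\,d_i,\qquad\text{where}\quad \sum_{i=1}^{n-1}\frac{i(n-i)}2=\frac{n^3-n}{12}.$$
So for every $m$ some $d_i(m)$ is at least $12h_\sigma(m)/(n^3-n)$. For this $i$,
$$\bar h_i(m)\le\theta\,h_\sigma(m),\qquad \theta=1-\frac6{n^3-n}\in[0,1). \tag{7}$$

*Step 2: terms of small mean height are controlled by terms of small height.* Only finitely many relations (5) occur. Choose $\beta\ge0$ so that all exponents of $\mathbf F,\mathbf G,U^{\pm1}$ have $h_\sigma\ge-\beta$, and all exponents of $\mathbf F',U'$ have $h_{\sigma'}\ge-\beta$. Since $x_q/x_p$ has mean height $0$, we may also require $|\bar h_i|\le\beta$ on all exponents of $U^{-1}$.

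If $\bar h_i(m)\le L$, then $h_\sigma(m)\le L$ or $h_{\sigma'}(m)\le L$. Use the first expression for $\mathbf G$ in (5) in the first case, and the second expression in the second case. Applying (6) to $U$ and $U'$ gives
$$\sum_{\bar h_i(m)\le L}\|\mathbf G_m\|\le\|U\|_{\sigma,L+\beta}\|\mathbf F\|_{\sigma,L+\beta}+\|U'\|_{\sigma',L+\beta}\|\mathbf F'\|_{\sigma',L+\beta}\le e^{o(L)}S(L+\beta).$$
Since $\mathbf F=U^{-1}\mathbf G$, it follows that
$$\sum_{\substack{h_\sigma(m)\le L\\ \bar h_i(m)\le\theta L}}\|\mathbf F_m\|\le\|U^{-1}\|_{\sigma,L+\beta}\sum_{\bar h_i(m)\le\theta L+\beta}\|\mathbf G_m\|\le e^{o(L)}S(\theta L+2\beta). \tag{8}$$

*Step 3: iteration.* By (7), every $m$ with $h_\sigma(m)\le L$ occurs on the left of (8) for some $i$. Summing over $i$ and maximizing over $\sigma$ and $F$ gives
$$S(L)\le e^{o(L)}S(\theta L+2\beta).$$
Fix $\theta'\in(\theta,1)$. For each $\varepsilon>0$ there is $L_0>0$ such that $\log S(L)\le\varepsilon L+\log S(\theta'L)$ for $L\ge L_0$. Iterating,
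$$\log S(L)\le\frac{\varepsilon L}{1-\theta'}+\log S(L_0).$$
Since $\varepsilon$ is arbitrary, $S(L)\le e^{o(L)}$. ∎

## 6. Analytic continuation: proof of Theorem 2(a)

By Proposition 3, the branches of the elements of $P_\sigma$ form a local system $\mathcal L_\sigma$ on $D_\sigma$. By F1, its stalks are isomorphic to $P_\sigma$.

### 6.1. Crossing one wall

Let $O_n\subset M^n$ be the open set where $|z_i|=|z_j|$ for at most one pair $i<j$.

**Lemma 4.** *The $\mathcal L_\sigma$ are the restrictions of one local system on $O_n$.*

*Proof.* In the notation of (5), let $\widehat D\subset(\mathbb C^\times)^n$ be defined by all the pairwise inequalities of $D_\sigma$ except the one comparing $|z_p|$ with $|z_q|$. In the coordinates $\log|z_j|$, it is the convex hull of $D_\sigma\cup D_{\sigma'}$.

By (5) and Proposition 3, $\mathbf G$ converges on $D_\sigma$ and on $D_{\sigma'}$. By Hölder's inequality it converges on $\widehat D$. Hence
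$$\mathbf F(w)=(z_p-z_q)^{-N}\,\Theta(z_p,z_q)\,\mathbf G(z) \tag{9}$$
continues $\mathbf F(w)$ along every path in $\widehat D\cap M^n$.

Any two branches of $\Theta$ differ by a constant left factor. By (5), continuation along a path ending in $D_\sigma$ or $D_{\sigma'}$ therefore gives a constant matrix times a branch of $\mathbf F(w)$ or $\mathbf F'(w)$, respectively. This matrix is independent of $w$.

The same holds with $\sigma$ and $\sigma'$ exchanged. So $\mathcal L_\sigma$ and $\mathcal L_{\sigma'}$ extend to one local system on $\widehat D\cap M^n$. These sets cover $O_n$, and two distinct ones meet only in chambers $D_\sigma$. The local systems therefore glue. ∎

### 6.2. Moving the origin

Adjoin a new colour $e$, with $W^e=\mathbb C\mathbf 1$ and $L(0)\mathbf 1=L(-1)\mathbf 1=0$. Let $\mathcal V_{ea}^a$ be spanned by $Y(\mathbf 1,x)u=u$, and $\mathcal V_{ae}^a$ by $Y(u,x)\mathbf 1=e^{xL(-1)}u$. Let all other new spaces of operators be zero. Conditions (S1)–(S3) are immediate. Condition (S4) holds because products involving $e$ reduce to shorter products.

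Condition (C) also persists. It is trivial if $a_1=e$ or $a_2=e$. Otherwise the only new products are
$$Y(w_1,x_1)e^{x_2L(-1)}w_2=e^{x_2L(-1)}Y(w_1,x_1-x_2)w_2.$$
Their matrix coefficients are finite sums of terms $z_2^k(z_1-z_2)^\lambda\log^j(z_1-z_2)$. Along $\gamma$ they continue to those of $e^{z_1L(-1)}(\Omega^{-1}Y)(w_2,z_2-z_1)w_1$, which is a product in the opposite order.

Apply Lemma 4 to the type $(c;a_1,\dots,a_n,b;e)$, with $w_{n+1}=v$ placed at a variable point $z_{n+1}$. We obtain a local system $\mathcal K$ on $O_{n+1}$. Since $L(-1)\mathbf 1=0$, its sections satisfy
$$\sum_j\partial_jf(w',\dots;z)=f(L(-1)^{t}w',\dots;z). \tag{10}$$

For $\zeta\in\mathbb C$, write $z-\zeta$ for translation of all coordinates, and put
$$(\tau_\zeta f)(w',\dots;z)=f(e^{\zeta L(-1)^t}w',\dots;z-\zeta).$$
This defines a local system $\tau_\zeta\mathcal K$ on $O_{n+1}+\zeta$. These sets cover the space $X_{n+1}$ of all $(n+1)$-tuples of distinct points of $\mathbb C$. By (10), $\partial_\zeta\tau_\zeta f=0$. So, for fixed $z$, the stalk $(\tau_\zeta\mathcal K)_z$ is a locally constant function of $\zeta$ wherever it is defined.

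Suppose that the perpendicular bisectors of the pairs $\{z_i,z_j\}$ are distinct lines. Then $z-\zeta\notin O_{n+1}$ only when $\zeta$ is some $z_i$ or lies on two bisectors. The admissible $\zeta$ form the complement of a finite set in $\mathbb C$, which is connected. So the stalk is independent of $\zeta$.

Such $z$ are dense in $X_{n+1}$, and two local systems that agree at a dense set of points agree everywhere. Hence the $\tau_\zeta\mathcal K$ glue to a local system on $X_{n+1}$.

Restricting its sections to $z_{n+1}=0$ gives a local system $\mathcal L$ on $M^n$. Near $D_\sigma\times\{0\}$, the sections before restriction are the convergent power series $Z(w',w_1,\dots,w_n,e^{z_{n+1}L(-1)}v)$ in $z_{n+1}$, with $Z\in P_\sigma$. Therefore $\mathcal L|_{D_\sigma}=\mathcal L_\sigma$ for every $\sigma$, and $\mathcal L$ has rank $r$.

### 6.3. Other bracketings

Fix $\sigma$. Let $\mathcal H$ be the space of sections of $\mathcal L$ along the convex real set $z_{\sigma(1)}>\dots>z_{\sigma(n)}>0$. For a tree $T$ with order $\sigma$, the points of $D_T$ with all $y_\nu>0$ form a convex subset of this set. By F1, each $f\in\mathcal H$ has an expansion $\epsilon_Tf$ convergent on $D_T$, with real logarithms on that subset. The map $\epsilon_T$ is injective.

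We claim that $\epsilon_T\mathcal H=P_T$. This holds for the right-nested tree. Every other bracketing is obtained from it by moves $A(BC)\to(AB)C$. So assume the claim for $T$, and let $T'$ result from one move. The variables $x_1,x_2$ of Theorem 2(c) are replaced by $x_0,x_2$, and the remaining variables $y$ are unchanged.

Write $Z=\epsilon_Tf$ as a sum of composites. In each, replace the product at the two brackets by the corresponding element of $P_{20}$ from (A). This gives some $Z'\in P_{T'}$. We show that $\epsilon_{T'}f=Z'$.

Take $(x_1,x_2)=(3,2)$, so that $x_0=1$. Regard $(ABC)$ as a single bracket of scale $1$, and choose positive $y$ such that each bracket has much larger scale than those inside it. This point lies in $D_T\cap D_{T'}$. So does the product of a neighbourhood of $(3,2)$ with a product of annuli in $y$.

On this set both expansions converge to $f$. By uniqueness in F1, they have the same coefficient, as a function of $(x_1,x_2)$, at each monomial in $y$ and $\log y$. For $Z$, this coefficient is a finite sum of matrix coefficients of products of two operators. By (A), it equals the corresponding coefficient of $Z'$. Uniqueness of expansion in $x_0,x_2$ now gives $\epsilon_{T'}f=Z'$.

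By (M), the associativity map $P_{12}\to P_{20}$ is onto, so every $Z'\in P_{T'}$ arises in this way. This proves the claim.

The argument also shows that the associativity move is the isomorphism $\epsilon_{T'}\epsilon_T^{-1}$. Any two sequences of moves between the same trees therefore agree, which gives the pentagon identity. This proves Theorem 2(a). ∎

## 7. Rationality and the Jacobi identity

### Proof of Theorem 2(b)

A finitely generated projective module of rank $r$ over a Noetherian ring of dimension $n$ has $r+n$ generators [F]. By F2, this applies to $\mathcal E_\rho$. Let such generators be the columns of $\Phi$. A splitting of $R_n^{r+n}\to\mathcal E_\rho$ is given by a matrix $\Psi$ with rows in $\mathcal E_{\rho^\vee}$. Since $\mathcal E_\rho$ spans $\mathbb C^r$ at every point, $\Phi\Psi=1$.

Each entry $\varphi$ of $\Psi\mathbf Z(w)$ is single-valued and holomorphic on $M^n$. We show that $\varphi\in R_n$.

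*The diagonals.* Take a point of $(\mathbb C^\times)^n$ with $z_p=z_q$ and no other equality of moduli. It lies in one of the domains $\widehat D$ of Lemma 4. Apply (9) to the finitely many $F\in\mathcal B_\sigma$. Each $\mathbf G$ is holomorphic at this point, and $\Theta$ and $\Psi$ have moderate growth. Hence $\varphi=O(|z_p-z_q|^{-k_{pq}})$ nearby, where $k_{pq}\in\mathbb N$ depends on $w$ only through $w_p,w_q$.

The Laurent coefficients of $\varphi$ in $z_p-z_q$ are holomorphic on the part of the hyperplane $z_p=z_q$ lying on no other deleted hyperplane. That part is connected. The coefficients of order below $-k_{pq}$ vanish on an open subset of it, and so vanish identically. Thus
$$\psi=\varphi\prod_{p<q}(z_p-z_q)^{k_{pq}}$$
is holomorphic on $(\mathbb C^\times)^n$ outside an analytic set of codimension two. It therefore extends holomorphically to $(\mathbb C^\times)^n$. Write $\psi=\sum_{m\in\mathbb Z^n}\psi_mz^m$.

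*Zero and infinity.* Put $s_j=\log|z_j|$, and consider the set where $|s_i-s_j|\ge1$ for all $i\ne j$. Since $\psi$ is single-valued, we may compute it there with all arguments in $[0,2\pi]$. In each chamber, the entries of $\mathbf Z(w)$ are then finite sums of bounded power series times powers and logarithms of the $z_j$. Together with the moderate growth of $\Psi$, this gives $|\psi|\le Ce^{K\|s\|_\infty}$ on this set, for some constants $C,K$. Cauchy's inequalities yield
$$|\psi_m|\le C\exp\big(K\|s\|_\infty-\langle m,s\rangle\big).$$
If $\sum|m_j|>K$, choose $s$ with distinct coordinates and $\langle m,s\rangle>K\|s\|_\infty$. Replacing $s$ by large multiples shows that $\psi_m=0$. So $\psi$ is a Laurent polynomial, and $\varphi\in R_n$ with the stated pole bound.

It follows that $\mathbf Z(w)=\Phi g(w)\in\mathcal E_\rho$. By (S2), the $R_n$-span of the $\mathbf Z(w)$ is stable under differentiation. It is therefore a subconnection of $\mathcal E_\rho$, and corresponds to a $\rho$-invariant subspace of $\mathbb C^r$ containing all values of all $\mathbf Z(w)$. This subspace is $\mathbb C^r$, because the entries of $\mathbf Z$ are linearly independent blocks. So the span is $\mathcal E_\rho$. ∎

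### Proof of Theorem 2(c)

By (a), $\mathbf Z_T$ is a basis of $P_T$. By moderate growth, the entries of $\Psi_T$ lie in
$$\mathbb C[[y_\mu/y_\nu:\mu\text{ strictly inside }\nu]]\,[y_\nu^\lambda,\log y_\nu].$$
So do those of $\mathbf Z_T(w)$. Their product is thus defined formally, and by F1 it is the expansion of $g(w)$ on $D_T$.

For the three given trees, again regard $(ABC)$ as one bracket, and denote the other variables by $y$. Each $z_i-z_j$ (including $j=n+1$) is a leading term plus a linear combination of variables of brackets further inside. Up to sign, the leading term is one of the $y$, or one of $x_1$, $x_2$, $x_1-x_2$.

Expand the denominators of $g(w)$ geometrically about these leading terms. We obtain a series in $y$ with coefficients in $\mathbb C[x_1^{\pm1},x_2^{\pm1},(x_1-x_2)^{-1}]$.

To see that each coefficient is a finite sum, treat each homogeneous component of $g(w)$ separately, and weight each variable by the depth of its bracket. A monomial in $y$ determines the total degree in $x_1,x_2$, and hence the weighted degree. Each further step in a geometric series raises the weighted degree. So only finitely many terms contribute.

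The three columns $G_T(w)$ are obtained from this series by applying $\iota_{12},\iota_{21},\iota_{20}$ to its coefficients. Applying F4 coefficientwise gives (2). ∎

## 8. Consequences and an example

As in [H1], intertwining operator algebras are taken to have finite-dimensional spaces $\mathcal V_{ab}^c$, and the weights of each $W^a$ lie in one real coset of $\mathbb Z$. Associativity is understood with the branch convention of [H1, §§3–4].

**Corollary 5.** *Let $W$ satisfy the axioms of an intertwining operator algebra [H1, Def. 2.1], except possibly convergence and associativity. The following are equivalent:*

1. *$W$ is an intertwining operator algebra.*
2. *$W$ is an intertwining operator algebra satisfying the stronger convergence axiom of [C1, Def. 2.3].*
3. *$W$ satisfies the formal identity (L), or equivalently (J).*

*If these hold and all weights are rational, then the conjugate of $W$ by any field automorphism of $\mathbb C$ is again an intertwining operator algebra.*

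*Proof.* The data form a finite system. If (1) holds, then products continue by [H1, Lemma 4.1], which extends products of two operators to multivalued analytic functions on $M^2$. So (A) holds, and Theorem 1 gives (3). Theorems 1 and 2 give (3) ⇒ (2), and (2) ⇒ (1) is trivial.

A field automorphism, applied to coefficients and exponents, preserves (L) and the axioms for vertex operator algebras, modules and intertwining operators. It also preserves (S3). Indeed, the exponents of operators in $\mathcal V_{ab}^c$ lie in one coset of $\mathbb Z$, so up to a nonzero scalar $\Omega$ is given by a formula with rational coefficients. ∎

**Corollary 6.** *Let $\mathcal C$ be a full category of lower-bounded generalized modules for a vertex operator algebra. Assume that its morphism spaces are finite-dimensional and that each pair of objects has a tensor product, that is, a universal logarithmic intertwining operator. If one of (A), (C), (L), (J) holds, then Theorem 2 holds for all intertwining operators in $\mathcal C$. In particular, the condition on three operators in [HLZ, Assumption 12.2] follows from (A).*

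*Proof.* The module endomorphism $e^{2\pi iL(0)}$ satisfies a polynomial equation. Together with lower boundedness, this gives (S1). Logarithmic intertwining operators satisfy (S2) and (S3). Applying the universal property from the innermost operator outwards shows that $P(c;a_1,\dots,a_n;b)$ is a quotient of
$$\operatorname{Hom}\big(W^{a_1}\boxtimes(\cdots\boxtimes(W^{a_n}\boxtimes W^b)),\,W^c\big).$$
This gives (S4), so Theorems 1 and 2 apply. ∎

**Example 7.** *In (A) and (C), continuation along all paths in $M^2$ cannot be weakened to convergence on $D_{12}$.*

Let $W=\mathbb C[\phi_0,\phi_1,\dots]$ with $\operatorname{wt}\phi_k=k+2$. Let $L(-1)$ be the derivation $\phi_k\mapsto(k+1)\phi_{k+1}$, and put $\phi(\zeta)=\sum\phi_k\zeta^k$. The function
$$\kappa(z_1,z_2,z_3)=(z_1^2+z_2^2+z_3^2-z_1z_2-z_2z_3-z_3z_1)^{-3}$$
is symmetric, translation invariant and homogeneous of degree $-6$.

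For the generating series $u=\prod_i\phi(\zeta_i)$ and $v=\prod_j\phi(\eta_j)$, define $Y(u,x)v$ by a Wick rule. In $\prod_i\phi(x+\zeta_i)\prod_j\phi(\eta_j)$, choose disjoint triples of factors, each meeting both $u$ and $v$. Replace each triple by $\kappa$ of its three arguments, sum over all choices, and expand in nonnegative powers of the $\zeta_i,\eta_j$.

This is defined because $\kappa(x,x,0)=\kappa(x,0,0)=x^{-6}$. The three properties of $\kappa$ give (S2) and (S3). So $(W,\mathbb CY)$ is a finite system with one colour.

Apply the same rule to three vectors placed at $z_1,z_2,0$, allowing all triples that do not lie within a single vector. Pairing with $w'$ gives a rational function. Sorting the triples according to whether they are contracted by the inner or the outer operator shows that both products and the iterate are expansions of this function.

Its denominator is a product of powers of $z_1$, $z_2$, $z_1-z_2$ and $z_1^2-z_1z_2+z_2^2$. In $M^2$, the last factor vanishes only at $z_2/z_1=e^{\pm\pi i/3}$. These points lie outside $D_{12}\cup D_{21}\cup D_{20}$ and off $\gamma$. So all three series converge, and associativity and commutativity hold.

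However, the weight-zero component of $Y(\phi_0,x_1)Y(\phi_0,x_2)Y(\phi_0,x_3)1$ is the expansion of $\kappa$. This function has a pole at every equilateral triangle, including triangles with $|z_1|>|z_2|>|z_3|>0$. So the triple product does not converge throughout that region.

This example has no Virasoro element. It establishes sharpness for finite systems, and we do not claim sharpness within the smaller class of Corollary 5.

## References

Numbered statements in [H1] and [C1] refer to the arXiv versions.

[C1] L. Chen, *On axiomatic approaches to intertwining operator algebras*, arXiv:1503.06428.

[C2] L. Chen, *An $S_3$-symmetry of the Jacobi identity for intertwining operator algebras*, New York J. Math. 21 (2015), 657–698.

[CL] E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations*, McGraw-Hill, 1955.

[D] P. Deligne, *Équations différentielles à points singuliers réguliers*, Lecture Notes in Math. 163, Springer, 1970.

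[DL] C. Dong and J. Lepowsky, *Generalized Vertex Algebras and Relative Vertex Operators*, Birkhäuser, 1993.

[F] O. Forster, *Über die Anzahl der Erzeugenden eines Ideals in einem Noetherschen Ring*, Math. Z. 84 (1964), 80–87.

[FHL] I. Frenkel, Y.-Z. Huang and J. Lepowsky, *On axiomatic approaches to vertex operator algebras and modules*, Mem. Amer. Math. Soc. 104 (1993).

[FRW] A. J. Feingold, J. F. X. Ries and M. D. Weiner, *Spinor construction of the $c=1/2$ minimal model*, arXiv:hep-th/9501114.

[H1] Y.-Z. Huang, *Generalized rationality and a "Jacobi identity" for intertwining operator algebras*, Selecta Math. 6 (2000), 225–267; arXiv:q-alg/9704008.

[H2] Y.-Z. Huang, *Differential equations and intertwining operators*, Commun. Contemp. Math. 7 (2005), 375–400.

[H3] Y.-Z. Huang, *Convergence in conformal field theory*, arXiv:2204.04409.

[H4] Y.-Z. Huang, *$C_1$-cofiniteness and vertex tensor categories*, arXiv:2509.20737.

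[HLZ] Y.-Z. Huang, J. Lepowsky and L. Zhang, *Logarithmic tensor category theory, VIII*, arXiv:1110.1931.

[LW] J. Lepowsky and R. L. Wilson, *The structure of standard modules, I*, Invent. Math. 77 (1984), 199–290.

[M] Y. Moriwaki, *Vertex operator algebra and parenthesized braid operad*, arXiv:2209.10443; *Convergence and operadic compatibility of bulk and boundary OPEs in two-dimensional conformal field theory*, arXiv:2410.02648.

[T] D. Tan, *Differential equations for twisted intertwining operators in abelian orbifold conformal field theory*, arXiv:2611.16391.
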